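\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\rmd{\mathrm{d}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}

\begin{document}
\title{A Galois correspondence for sums of Hermite processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite sum of Hermite processes is the integral of a Wick polynomial $P$ in a vector of fractional noises. We determine which other Wick polynomials can be computed from one path of the sum on a bounded interval. Under mild nondegeneracy conditions, they are exactly the invariants of the compact group of isometries that fix $P$, and they are all obtained from multipower variations. We also show that two such sums have mutually singular laws unless their polynomials differ by an isometry. The number of summands, their orders and their Hurst indices are arbitrary, and the summands may be dependent. The same results hold for self-similar Wick polynomials, for which we also find the optimal rate of reconstruction from $N$ observations.
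\end{abstract}

\section{Introduction}

A multipower variation of a process $X$ is a sum of the form
\begin{equation}\label{e:mpv}
\sum_{j}\sum_{n_1,\dots,n_k}h(n_1,\dots,n_k)\prod_{r=1}^k\big(X_{(j+n_r+1)/N}-X_{(j+n_r)/N}\big)\;,
\end{equation}
where $h$ is a finite filter. The simplest one is the quadratic variation, a standard tool for estimating the index of a self-similar process. We are concerned with the Hermite processes $Z^{H,q}$, of order $q\geq1$ and index $H\in(1/2,1)$, which are the limits in the non-central limit theorems of \cite{DM,Taqqu}. Their variations can bring out processes that were not observed. Chronopoulou, Tudor and Viens \cite{CTV} proved that for $q\geq2$ the centered and normalized quadratic variation converges in $L^2$ to a Rosenblatt variable. They also found Hermite variables of higher even orders in the separate terms of its chaos expansion, and called this the reproduction property. Assaad \cite{Assaad} obtained Rosenblatt limits for filtered generalized Hermite processes. In \cite{AT,ALT} the increments are selected so as to suppress these limits.

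Clausel, Roueff, Taqqu and Tudor \cite{CRTT} studied the quadratic variation of the sum
\begin{equation}\label{e:crtt}
X=Z^{H_1,q}+Z^{H_2,q+1}\;.
\end{equation}
When both terms are driven by the same Brownian motion, they found that a Gaussian term coming from the covariation may dominate. When the terms are independent, the covariation never dominates.

These results concern particular statistics. Our aim is to find out what can be extracted from one path by any statistic. Which processes can be reproduced? Can the summands be separated? Are their orders and indices identifiable? For Gaussian sums the answers are largely negative. By the theorems of Cheridito \cite{Cheridito} and van Zanten \cite{vZ}, if two independent fractional Brownian motions have indices with $H_2-H_1>1/4$, their sum is equivalent in law to the first one on a bounded interval. Thus $H_2$ cannot be estimated consistently.

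We show that for nonlinear sums the answers are given by a group. Write $X_t=\int_0^t{:}P(\xi(u)){:}\,\rmd u$, where $\xi$ is a vector of fractional noises and $P$ is a polynomial. Let $G$ be the group of isometries of the noise that fix $P$. Under the conditions of Section~\ref{s:main}, the process $\int_0^t{:}R(\xi(u)){:}\,\rmd u$ is a function of the path of $X$ if and only if the polynomial $R$ is $G$-invariant (Theorem~\ref{th:galois}). The law of $X$ determines $P$ up to isometry, in the strong sense of mutual singularity (Theorem~\ref{th:laws}). In the self-similar case, an invariant process of index $H$ is reconstructed from $N$ observations at the rate $N^{1/2-H}$, and this is optimal (Theorem~\ref{th:rate}). In particular there is no $1/4$ barrier for summands of order at least two. For the dependent model \eqref{e:crtt}, the two summands can be separated in all cases but one, namely $q=1$ and $H_2=2H_1-1$. This is the case that motivated \cite{CRTT}.

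The proofs combine two ingredients. We first design filters for which \eqref{e:mpv} converges to a single prescribed coefficient in the short-distance expansion of a product of Wick polynomials. This is Wilson's operator product expansion \cite{Wilson}, whose use for random fields is developed in \cite{Abd}. We then show that these coefficients generate all the invariants. Galois correspondences of this kind are known in quantum field theory and for vertex algebras \cite{DR,DLM}, and our last algebraic step is a form of Schrijver's theorem on tensor algebras \cite{Schrijver}. The difficulty here is that the expansion only records exponents. Different summands and different contractions may produce the same exponent, and the smoother summands are hidden by the rougher ones. Proposition~\ref{p:key} deals with this.

Section~\ref{s:prel} introduces the processes. The theorems are stated in Section~\ref{s:main} and applied to sums in Section~\ref{s:sums}. Variations are studied in Section~\ref{s:var}, and the theorems are proved in Sections~\ref{s:proof1} and~\ref{s:proof23}. Three technical lemmas are postponed to Section~\ref{s:lemmas}, and the appendix lists the facts on multiple integrals that we use.

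\section{Preliminaries}\label{s:prel}

A \emph{noise} consists of \emph{weights} $a_1,\dots,a_m\in(0,1/2)$ and an $m\times m$ correlation matrix $\rho$, possibly singular, such that $\rho_{ij}=\delta_{ij}$ whenever $a_i=a_j$. Choose $\sigma_i\in\R^m$ with $\langle\sigma_i,\sigma_j\rangle=\rho_{ij}$. Let $B$ be an isonormal process on $\mathfrak H=L^2(\R;\R^m)$, with multiple integrals $I_n$, and put
\[
k_i^u(y)=\kappa_i\,(u-y)_+^{-1/2-a_i}\,\sigma_i\;,\qquad \kappa_i=\beta(\tfrac12-a_i,2a_i)^{-1/2}\;,
\]
where $\beta$ is the beta function. Formally, $\xi_i(u)=B(k_i^u)$ is a fractional noise, and $\rho$ is the correlation matrix of the driving Brownian motions. The condition on $\rho$ only means that an orthonormal basis has been chosen among the Brownian motions attached to each weight. For $s<t$,
\begin{equation}\label{e:cov}
\int_\R\langle k_i^s(y),k_j^t(y)\rangle\,\rmd y=c_{ij}\,(t-s)^{-a_i-a_j}\;,\qquad c_{ij}=\rho_{ij}\,\kappa_i\kappa_j\,\beta(\tfrac12-a_i,a_i+a_j)\;.
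\end{equation}
Note that $c_{ij}=\delta_{ij}$ if $a_i=a_j$.

Write $\R^m=\bigoplus_aE_a$, where $E_a$ is spanned by the basis vectors $e_i$ with $a_i=a$. The component of $\theta\in\R^m$ in $E_a$ is denoted by $\theta_{[a]}$. The weight of a monomial $\theta_{i_1}\cdots\theta_{i_n}$ is $a_{i_1}+\dots+a_{i_n}$, and the weight $w(R)$ of a polynomial is the largest weight of its monomials. We call $R$ \emph{homogeneous} if all its monomials have the same weight, and \emph{multihomogeneous} if it has a fixed degree in each block $\theta_{[a]}$. We call it \emph{admissible} if $w(R)<1/2$.

For admissible $R$, define $Z^R$ by linearity from $Z^1_t=t$ and
\[
Z_t^{\theta_{i_1}\cdots\theta_{i_n}}=I_n\Big(\int_0^tk_{i_1}^u\otimes\dots\otimes k_{i_n}^u\,\rmd u\Big)\;.
\]
The kernel is square integrable by \eqref{e:cov}. This is the meaning of $\int_0^t{:}R(\xi(u)){:}\,\rmd u$. The processes $Z^R$ have continuous versions and jointly stationary increments. For homogeneous $R$ they are jointly self-similar, with indices $1-w(R)$. The standard Hermite process is
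\[
Z^{H,q}=\big(H(2H-1)/q!\big)^{1/2}\,Z^{\ell^q}\;,
\]
where $\ell$ is a linear form of norm one on $E_a$ and $a=(1-H)/q$.

An \emph{isometry} from a noise to a second, primed, noise is a map $\gamma(\theta)=g\theta+v$ such that $g$ maps each $E_a$ isometrically onto $E'_a$ and $g\rho g^{T}=\rho'$.

\section{Main results}\label{s:main}

\subsection{Main assumptions}
We observe $X=(Z^{P_1},\dots,Z^{P_d})$ on $[0,1]$, where $P=(P_1,\dots,P_d)$ is a family of nonconstant admissible polynomials. We always assume:
\begin{itemize}
\item[(N)] No directional derivative $\partial_vP_l$ is a nonzero constant, and for each $v\neq0$ there is an $l$ with $\partial_vP_l\neq0$.
\end{itemize}
We also assume one of the following conditions.
\begin{itemize}
\item[(A)] Each $P_l$ is a sum of polynomials, each of which depends on a single block $\theta_{[a]}$.
\item[(B)] Each $P_l$ is homogeneous.
\end{itemize}
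Condition (A) says that each coordinate of $X$ is a finite sum of Hermite processes, plus possibly a linear drift. Condition (B) says that each coordinate is self-similar. It covers the multivariate Hermite limits of \cite{Arcones} and the generalized Hermite processes with product kernels of \cite{BT1}. In both cases, if $P$ has no linear terms, then (N) holds once the directions on which $P$ does not depend have been discarded. Thus \emph{all finite sums of Hermite processes of orders at least two, driven by correlated Brownian motions, are covered}.

Let $G$ be the group of isometries $\gamma$ of the noise onto itself such that $P\circ\gamma=P$.

\subsection{Observable processes}
An admissible polynomial $R$ is \emph{observable} if $(Z^R_t)_{t\leq1}$ is almost surely a measurable function of $(X_t)_{t\leq 1}$.

\begin{theorem}\label{th:galois}
The group $G$ is compact and fixes a point. Under \textup{(B)} it fixes the origin. Let $R$ be admissible.
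\begin{enumerate}
\item If $R$ is $G$-invariant, then it is observable. Moreover $Z^R$ is obtained from $X$ by finitely many linear combinations and $L^2$ limits of multipower variations.
\item Suppose that $\rho$ is invertible or that $G$ fixes the origin. If $R$ is observable, then it is $G$-invariant.
\item If $G$ fixes the origin, then $\E[Z^R_t\mid X]=Z_t^{\bar R}$ for $t\leq1$, where $\bar R=\int_GR\circ g\,\rmd g$ is the Haar average.
\end{enumerate}
\end{theorem}

In particular, let $X$ and $X'$ be two such processes built on the same noise, with $\rho$ invertible, and let $G$ and $G'$ be their groups. Then $X'$ is a function of $X$ if and only if $G\subset G'$. This is the correspondence of the title.

\subsection{Classification of the laws}

\begin{theorem}\label{th:laws}
Let $X$ and $X'$ be $d$-dimensional processes as above, built on possibly different noises, which both satisfy \textup{(A)} or both satisfy \textup{(B)}. Their laws on $C([0,1];\R^d)$ are mutually singular unless there is an isometry $\gamma$ with $P'\circ\gamma=P$. If there is such a $\gamma$, the laws are equal when $\gamma$ is linear, and equivalent when $\rho$ is invertible.
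\end{theorem}

\subsection{Optimal rate of reconstruction}

\begin{theorem}\label{th:rate}
Assume \textup{(B)}, and let $R$ be $G$-invariant and homogeneous of weight $1-H$, with $H\in(1/2,1)$. There is a linear combination $\widehat Z_N$ of multipower variations of $(X_{j/N})_{0\leq j\leq N}$ such that
\[
\|\widehat Z_N-Z_1^R\|_2\leq C\,N^{1/2-H}\;.
\]
If $\rho$ is invertible and $R$ is not a linear combination of $P_1,\dots,P_d$, there is a $c>0$ such that every function $\widehat Z_N$ of these observations satisfies $\|\widehat Z_N-Z_1^R\|_2\geq c\,N^{1/2-H}$.
\end{theorem}

\begin{remark}
A condition such as (N) is needed, since two independent fractional Brownian motions cannot be recovered from their sum. Three questions are left open. We do not treat polynomials satisfying neither (A) nor (B). We do not determine the optimal rates for sums that are not self-similar. Finally, the converse statements do not cover isometries with a nonzero translation part when $\rho$ is singular.
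\end{remark}

\section{Separation of the summands}\label{s:sums}

\subsection{General sums}

\begin{corollary}\label{c:sep}
Let $X=\sum_{j=1}^J\alpha_jZ^{H_j,q_j}$, with $\alpha_j\neq0$, $q_j\geq2$ and distinct pairs $(H_j,q_j)$, be driven by correlated Brownian motions. Suppose that the Brownian motions attached to any one value of $(1-H_j)/q_j$ are linearly independent. Then each summand is a measurable function of $(X_t)_{t\leq1}$. The laws on $[0,1]$ of two such sums are equal or mutually singular. They are singular unless $J$ and the triples $(H_j,q_j,|\alpha_j|)$ agree up to order.
\end{corollary}

\begin{proof}
Here $P=\sum_j\tilde\alpha_j\ell_j^{q_j}$, where the $\ell_j$ form a basis of the linear forms. So (A) and (N) hold, and the origin is the only critical point of $P$. An isometry between two such polynomials is therefore linear. It then maps each multihomogeneous component to the component with the same degrees. These components are the summands, and we conclude by Theorems~\ref{th:galois} and~\ref{th:laws}.
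\end{proof}

\subsection{Two consecutive orders}

\begin{corollary}\label{c:crtt}
Let $X$ be given by \eqref{e:crtt}, with $q\geq1$ and both terms driven by the same Brownian motion. The two summands are measurable functions of $(X_t)_{t\leq1}$, unless $q=1$ and $H_2=2H_1-1$. In that case neither summand is, and the law of $X$ on $[0,1]$ is equivalent to that of a Rosenblatt process with a linear drift.
\end{corollary}

\begin{proof}
Put $a=(1-H_1)/q$ and $b=(1-H_2)/(q+1)$. Suppose first that $a=b$. Then $m=1$, $\rho=1$ and $P=\theta^q(\alpha_1+\alpha_2\theta)$ with $\alpha_1,\alpha_2>0$. For $q\geq2$ the two roots of $P$ have different multiplicities, so $G$ is trivial. For $q=1$, which is the exceptional case, $G$ contains the reflection $\theta\mapsto-\alpha_1/\alpha_2-\theta$. Neither summand is invariant under it, and $P$ is a translate of $\alpha_2\theta^2-\alpha_1^2/(4\alpha_2)$. Theorems~\ref{th:galois} and~\ref{th:laws} give the claims.

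If $a\neq b$ and $q\geq2$, Corollary~\ref{c:sep} applies. If $a\neq b$ and $q=1$, then $P=\alpha_1\theta_1+\alpha_2\theta_2^2$ does not satisfy (N). We use instead Proposition~\ref{p:var} below, with its notation. When $a\leq2b$, the contraction $\Gamma_{2b}(P,P)=4\alpha_2^2\theta_2^2$ has nominal weight $2b<1/2$. When $a>2b$, the contraction
\[
\Gamma_{a+b}(P,P)=2\alpha_1\alpha_2(c_{12}+c_{21})\,\theta_2+\text{const}
\]
has nominal weight $a-b<1/2$, and $c_{12},c_{21}>0$. So $\theta_2$ is observable, and so is $\theta_2^2=\Gamma_0(\theta_2,\theta_2)$. In both cases we recover the second summand, and hence the first.
\end{proof}

\begin{example}
Take $q\geq2$ in \eqref{e:crtt}. In the dependent case $G$ is trivial, so the fractional Brownian motions behind both summands are observable. The Gaussian term of \cite{CRTT} corresponds to the linear polynomial obtained by contracting $\theta_1^q$ with $\theta_2^{q+1}$ as far as possible. In the independent case $G$ consists of the identity and the change of sign of the variable with an even power. The summands can still be separated, but no statistic recovers the fractional Brownian motion behind the even one.
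\end{example}

\begin{example}
Let $a_1=a_2<1/6$ and $P=\theta_1^3-3\theta_1\theta_2^2$. Then $G$ is the symmetry group of a triangle. The observable polynomials are the admissible polynomials in $P$ and $\theta_1^2+\theta_2^2$.
\end{example}

\begin{example}
A monomial of degree at least two, with distinct weights $a_i$ and all $\rho_{ij}=1$, gives a generalized Hermite process with a product kernel. Bai and Taqqu \cite{BT2} used third moments to distinguish some generalized Rosenblatt processes with the same index. By Theorem~\ref{th:laws}, in every order, different collections of kernel exponents give mutually singular laws on $[0,1]$.
\end{example}

\section{Limits of multipower variations}\label{s:var}

Let $R_1,\dots,R_k$ be polynomials, let $\mu=(\mu_{rs})_{1\leq r<s\leq k}$ be nonnegative reals, and put $|\mu|=\sum\mu_{rs}$. The \emph{contraction} $\Gamma_\mu(R_1,\dots,R_k)$ is the coefficient of $\prod x_{rs}^{\mu_{rs}}$ in the finite sum
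\begin{equation}\label{e:gamma}
\exp\Big(\sum_{r<s}\sum_{i,j}c_{ij}\,x_{rs}^{a_i+a_j}\,\partial_i^{(r)}\partial_j^{(s)}\Big)\prod_{r=1}^kR_r(\theta^{(r)})\;\Big|_{\theta^{(1)}=\dots=\theta^{(k)}=\theta}\;.
\end{equation}
Here the $x_{rs}$ are formal variables and $\partial^{(r)}$ acts on $\theta^{(r)}$. For $k=2$ we identify $\mu$ with $\mu_{12}$.

We picture $R_r$ as sitting at the vertex $r$ of a graph. If $\mu_{rs}>0$, the vertices $r$ and $s$ are joined by a \emph{link of strength} $\mu_{rs}$. Each term of \eqref{e:gamma} realizes such a link by one or several \emph{edges} $\partial_i^{(r)}\partial_j^{(s)}$, whose exponents $a_i+a_j$ add up to $\mu_{rs}$. The contraction is \emph{connected} if $k\geq2$ and the graph is connected. Its \emph{nominal weight} is $\sum_rw(R_r)-|\mu|$. We shall use four elementary properties.

\begin{itemize}
\item[(C1)] The weight of a contraction is at most its nominal weight, and it vanishes if the latter is negative. If all the $R_r$ are homogeneous, it is homogeneous of the nominal weight.
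\item[(C2)] Contractions commute with isometries. Indeed, each block of $(c_{ij})$ is a multiple of the same block of $\rho$, with a factor that depends only on the two weights.
\item[(C3)] A link of strength $2a$ acts as $\sum_{i:a_i=a}\partial_i^{(r)}\partial_i^{(s)}$, whichever vertex comes first, in two cases. The first is when one of its ends depends only on $\theta_{[a]}$. The second is when both ends depend only on variables of weight at least $a$. In both cases there is room for only one edge.
\item[(C4)] Substituting a contraction at a vertex of another one gives a sum of contractions of the original polynomials, in each of which the total strength is the sum of the two total strengths. They are connected if both contractions are. This is Leibniz's rule: a derivative at that vertex becomes the sum of the derivatives at the inner vertices.
\end{itemize}

\begin{prop}\label{p:var}
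Let $R_1,\dots,R_k$ be admissible, and suppose that $R=\Gamma_\mu(R_1,\dots,R_k)$ has nominal weight $D<1/2$. There is a filter $h$ on some $\{0,\dots,L\}^k$, depending only on $\mu$ and on a finite set containing the weights, such that
\[
V_N(t)=N^{k-1-|\mu|}\sum_{0\leq j<\lfloor Nt\rfloor-L}\ \sum_nh(n)\prod_{r=1}^k\big(Z^{R_r}_{(j+n_r+1)/N}-Z^{R_r}_{(j+n_r)/N}\big)
\]
satisfies $\|V_N(t)-Z^R_t\|_2\leq CN^{D-1/2}$ for all $t\in[0,1]$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the finite set of the numbers in $[0,1)$ that are sums of weights, repetitions and the empty sum being allowed. By admissibility, only arrays $\nu$ with entries in $\Lambda$ occur as exponents in \eqref{e:gamma}. We may assume that $\mu$ is one of them, since otherwise $h=0$ will do. For integers $n_r\geq0$ with $n_{r+1}\geq n_r+2$, put
\begin{equation}\label{e:Anu}
A_\nu(n)=\int_{\prod_r[n_r,n_r+1]}\ \prod_{r<s}(u_s-u_r)^{-\nu_{rs}}\,\rmd u\;.
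\end{equation}
These functions of $n$ are linearly independent by Lemma~\ref{l:indep}. Hence there is a finitely supported $h$, carried by such $n$, with
\begin{equation}\label{e:dual}
\sum_nh(n)A_\nu(n)=\mathbf 1_{\nu=\mu}\qquad\text{for all $\nu$ with entries in $\Lambda$.}
\end{equation}

By multilinearity we may assume that the $R_r$ are monomials. We call their factors legs. A pairing $\pi$ is a set of disjoint edges, each joining legs at two different vertices. It has a coefficient $c(\pi)$, the product of its $c_{ij}$, and an array of exponents $\nu(\pi)$. It leaves $p$ free legs, with indices $i_1,\dots,i_p$, at vertices $r_1,\dots,r_p$. By \eqref{e:gamma},
\[
R=\sum_{\pi:\,\nu(\pi)=\mu}c(\pi)\,\theta_{i_1}\cdots\theta_{i_p}\;.
\]
The product formula and \eqref{e:cov} give
\[
\sum_nh(n)\prod_r\big(Z^{R_r}_{j+n_r+1}-Z^{R_r}_{j+n_r}\big)-\big(Z^R_{j+1}-Z^R_j\big)=\sum_\pi c(\pi)\,\eta_j^\pi\;,
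\]
where
\[
\eta_j^\pi=I_p\Big(\int k_{i_1}^{j+x_1}\otimes\dots\otimes k_{i_p}^{j+x_p}\,\tau_\pi(\rmd x)\Big)
\]
and $\tau_\pi$ is the following finite signed measure on $[0,L+1]^p$. Take the measure on $\R^k$ with density $h(n)\prod_{r<s}(u_s-u_r)^{-\nu(\pi)_{rs}}$ on the cube $\prod_r[n_r,n_r+1]$, and its image under $u\mapsto(u_{r_1},\dots,u_{r_p})$. If $\nu(\pi)=\mu$, subtract the image of Lebesgue measure on $[0,1]$ under $u\mapsto(u,\dots,u)$.

The kernel of $\eta_j^\pi$ is a combination of contractions of square integrable kernels, so $(\eta^\pi_j)_j$ is a stationary sequence in $L^2$. The point is that $\tau_\pi$ has total mass zero, by \eqref{e:dual}. If $p=0$, this means that $\eta_j^\pi=0$. Otherwise let $w=a_{i_1}+\dots+a_{i_p}>0$. For large $j$, \eqref{e:cov} expresses $\E[\eta_0^\pi\eta_j^\pi]$ as a sum of $p!$ integrals with respect to $\tau_\pi\otimes\tau_\pi$. Each integrand is a constant times $j^{-2w}(1+O(1/j))$, uniformly. Hence $\E[\eta_0^\pi\eta_j^\pi]=O(j^{-1-2w})$, which is summable, and $\|\sum_{j<M}\eta_j^\pi\|_2\leq C\sqrt M$.

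Let $M=(\lfloor Nt\rfloor-L)_+$, and let $D'\leq D$ be the nominal weight for the monomials under consideration. By self-similarity, $V_N(t)-Z^R_{M/N}$ has the law of $N^{D'-1}\sum_{j<M}\sum_\pi c(\pi)\eta_j^\pi$. Its norm is therefore $O(N^{D-1/2})$. Finally $\|Z_t^R-Z^R_{M/N}\|_2=O(N^{D-1})$.
\end{proof}

\section{Proof of Theorem~\ref{th:galois}}\label{s:proof1}

Under (A), we call a contraction \emph{allowed} if its arguments are admissible and its nominal weight is less than $1/2$. Under (B), all contractions are allowed. Let $\cA$ be the smallest vector space of polynomials that contains $1,P_1,\dots,P_d$ and is stable under allowed contractions. Define $\cC\subset\cA$ in the same way, using only the allowed connected contractions. Under (B), by (C1) and (C4),
\begin{equation}\label{e:span}
\cA=\operatorname{span}\{1,\ \Gamma_\mu(P_{l_1},\dots,P_{l_k})\}\;,
\end{equation}
and $\cC$ is spanned by $1$, the $P_l$ and the connected contractions in this list. All these polynomials are homogeneous.

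The main step is to show that the Euclidean norm of each block can be generated from $P$.

\begin{prop}\label{p:key}
There is a point $z\in\R^m$, equal to $0$ under \textup{(B)}, such that $\cC$ contains
\[
Q_a=|\theta_{[a]}-z_{[a]}|^2
\]
for every weight $a$. Moreover $\cC$ contains the multihomogeneous components, in the variable $\theta-z$, of each of its elements.
\end{prop}

\begin{proof}
\emph{Step 1: the directions already reached.} Let $\mathcal Q_a$ be the set of elements of $\cC$ that depend only on $\theta_{[a]}$, have degree at most two and are bounded below. It is stable under addition. Choose an element whose Hessian has maximal rank, and write it as
\[
\langle\theta_{[a]}-z_{[a]},M(\theta_{[a]}-z_{[a]})\rangle+\text{const}\;,\qquad M\geq0\;.
\]
Under (B) we may take its part of highest weight, so that $z_{[a]}=0$. Let $U_a$ be the range of $M$, and $\pi_a$ the orthogonal projection on $U_a$. By maximality,
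\begin{equation}\label{e:max}
\text{no element of $\mathcal Q_a$ depends on a direction of $E_a\ominus U_a$.}
\end{equation}

Let $F\in\cC$ depend only on $\theta_{[a]}$ and have degree two. For $R\in\cC$ the contraction $\Gamma_{2a}(F,R)$ is allowed, and by (C3) it is the scalar product of the gradients of $F$ and $R$ in $\theta_{[a]}$. Iterating, we may replace $M$ above by any power $M^n$, $n\geq1$. Since $\pi_a$ is a linear combination of these powers, $Q_a:=|\pi_a(\theta-z)|^2$ belongs to $\cC$. Next,
\begin{equation}\label{e:euler}
\Gamma_{2a}(Q_a,R)=2\,\langle\pi_a(\theta-z),\nabla R\rangle
\end{equation}
is twice the Euler operator in the variables $\pi_a(\theta-z)$. So $\cC$ contains the components of its elements with given degrees in these groups of variables. It remains to show that $U=\bigoplus_aU_a$ is the whole of $\R^m$.

\medskip
\emph{Step 2: the case \textup{(A)}.} Fix $l$, and write $P_l=P^0+\sum_a\sum_{n\geq1}P^{a,n}$. Here $P^{a,n}$ depends only on $\theta_{[a]}$ and all its terms have degree $n$ in $\pi_a(\theta-z)$, while $P^0$ does not depend on the directions of $U$. All these polynomials are in $\cC$.

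Suppose that $P^{a,n}$ has total degree $q>n$. The contraction
\[
\Gamma_{2a(q-1)}(P^{a,n},P^{a,n})=|\nabla^{q-1}P^{a,n}|^2/(q-1)!
\]
has nominal weight $2a\leq qa<1/2$, so it belongs to $\mathcal Q_a$. The part of degree $q$ of $P^{a,n}$ depends on a direction of $E_a\ominus U_a$, and hence so does this contraction. This contradicts \eqref{e:max}. Thus the $P^{a,n}$ depend only on the directions of $U$.

Suppose now that $P^0$ is not constant. Write $P^0=\text{const}+\sum_bR_b(\theta_{[b]})$, and put $D=w(P^0)$. Let $a$ be the \emph{smallest} weight such that $w(R_a)=D$, and let $q=D/a$ be the degree of $R_a$. If $q=1$, then $\partial_vP_l$ is a nonzero constant for some $v\in E_a\ominus U_a$, contrary to (N). So $q\geq2$. Choose $\delta>0$ such that $w(R_b)\leq D-\delta$ for all $b<a$, and $p\geq2$ such that $\lfloor p/2\rfloor\,\delta>2a$.

Consider a ladder with two rails $x_1,\dots,x_p$ and $y_1,\dots,y_p$, with $P^0$ at every vertex. Consecutive vertices of a rail are joined by a link of strength $2a$. The rung $x_ry_r$ has strength $2a(q-2)$ for $r<p$, and $2a(q-1)$ for $r=p$. This contraction is connected. Its nominal weight is $2pD-2a(pq-1)=2a$, so it is allowed.

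Expand it by choosing one $R_b$ at each vertex, and call $b$ the type of the vertex. Constants do not contribute. In a nonzero term, two neighbours on a rail, of types $b$ and $b'$, satisfy $n(b+b')=2a$ for some integer $n\geq1$. If $b=a$, this forces $b'=a$. If neither type is $a$, it forces $\min(b,b')<a$. So a rail either has type $a$ throughout, or has at least $\lfloor p/2\rfloor$ vertices of type less than $a$. In the latter case the nominal weight of the term is at most $2a-\lfloor p/2\rfloor\delta<0$, and the term vanishes. Only the term with $R_a$ at every vertex survives. It is a positive multiple of $\sum_IF_I^2$, where
\[
F_I=\sum_{j_1,\dots,j_{p-1}}(\partial_{I_1}\partial_{j_1}R_a)\,(\partial_{I_2}\partial_{j_1}\partial_{j_2}R_a)\cdots(\partial_{I_p}\partial_{j_{p-1}}R_a)\;.
\]
Here $I=(I_1,\dots,I_p)$, and $I_r$ is a list of $q-2$ indices for $r<p$ and of $q-1$ indices for $r=p$. The first factor is affine and the others are constant, so $\sum_IF_I^2\in\mathcal Q_a$.

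This polynomial is not constant. Indeed, let $\Phi$ be the symmetric $q$-linear form $\nabla^qR_a$, and let $v$ maximize $|\Phi(v,\dots,v)|$ on the unit sphere. Then $\Phi(v,\dots,v,\cdot)=\lambda\langle v,\cdot\rangle$ with $\lambda\neq0$. Contracting all the indices $I$ of $\partial_vF_I$ with $v$ gives $\lambda^p\neq0$. Since $R_a$ does not depend on the directions of $U_a$, this contradicts \eqref{e:max}. Hence $P^0$ is constant. Every $P_l$ thus depends only on the directions of $U$, and $U=\R^m$ by (N).

\medskip
\emph{Step 3: the case \textup{(B)}.} For $F,F'$ homogeneous of the same weight $w<1/2$, put
\[
[F,F']=\Gamma_{2w}(F,F')+\Gamma_{2w}(F',F)\;.
\]
By \eqref{e:cov}, $\E[Z_1^FZ_1^{F'}]=[F,F']\int_{0<s<t<1}(t-s)^{-2w}\,\rmd s\,\rmd t$. By Lemma~\ref{l:basic}(1) and self-similarity, this bilinear form is positive definite.

Suppose that $U\neq\R^m$. By (N), some $P_l$ depends on a direction of $U^\perp$. So does one of its components $R\in\cC$, of degree $n_b$ in $\pi_b\theta$ for each $b$. Note that $P_l$ has no linear term, since a homogeneous polynomial with a linear term has a nonzero constant derivative. Put $S_I=\partial_IR$, where $I$ lists, for each $b$, $n_b$ vectors of an orthonormal basis of $U_b$. The $S_I$ are homogeneous polynomials on $U^\perp$, of a common weight $D\in(0,1/2)$. Let $a$ be the smallest weight of a variable on which one of them depends, and let $q\geq1$ be their largest degree in $\theta_{[a]}$.

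We use the following subgraph, which we call a pair of strength $\lambda$. It has two main vertices carrying $R$, joined by a link of strength $\lambda$. They are also joined, for each $b$, by $n_b$ paths of length two, with middle vertex $Q_b$ and links of strength $2b$. By (C3), these paths replace $R\otimes R$ by a positive multiple of $\sum_IS_I\otimes S_I$. We always sum over the two orders of the main vertices. This plays the role of the connectors of \cite{LS}.

Take a central pair of strength $\lambda=2(D-qa)$, and $q-1$ further pairs of strength $2(D-a)$. In each further pair, join the two main vertices respectively to the two central ones, by links of strength $2a$. The graph is connected. This is clear if $q\geq2$, and for $q=1$ it holds because $R$ is not linear. The second case of (C3) applies to the last links, since the $S_I$ only involve weights at least $a$. So $\cC$ contains
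\[
F=\sum_I\sum_{J,J'}\prod_{r=1}^{q-1}K_{j_rj'_r}\,\big(\Gamma_\lambda(\partial_JS_I,\partial_{J'}S_I)+\Gamma_\lambda(\partial_{J'}S_I,\partial_JS_I)\big)\;,\qquad K_{jj'}=\sum_I[\partial_jS_I,\partial_{j'}S_I]\;,
\]
where $J=(j_r)$ and $J'=(j'_r)$ are lists of $q-1$ indices of weight $a$.

The polynomial $F$ is homogeneous of weight $2a$, and only involves variables of $U^\perp$ of weight at least $a$. It is therefore a quadratic form in $\theta_{[a]}$ plus a linear form in $\theta_{[2a]}$. Each $\partial_JS_I$ has degree at most one in $\theta_{[a]}$. Hence the value of the quadratic form at $v\in E_a$ is
\[
\sum_I\sum_{J,J'}\prod_rK_{j_rj'_r}\,[\partial_v\partial_JS_I,\partial_v\partial_{J'}S_I]\;.
\]
The matrix $K$ is nonnegative, and its kernel consists of the directions of $E_a$ on which no $S_I$ depends. The tensor $(\partial_v\partial_JS_I)_J$ is orthogonal to this kernel in each index, and it is nonzero for some $v$ and $I$. So the quadratic form is not zero. By (C3), $\Gamma_{2a}(F,F)$ is the squared norm of its gradient. This is a nonconstant element of $\mathcal Q_a$ that does not depend on the directions of $U_a$, contrary to \eqref{e:max}.
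\end{proof}

\begin{prop}\label{p:inv}
The group $G$ is compact and fixes $z$. An admissible polynomial belongs to $\cA$ if and only if it is $G$-invariant.
\end{prop}

\begin{proof}
By (C2), all elements of $\cA$ are invariant. This applies to the $Q_a$, so $G$ fixes $z$. For weights $a<b$, the space $\cC$ contains
\[
Q_{ab}=\Gamma_{a+b}(Q_a,Q_b)=\kappa_{ab}\,\langle\theta-z,\rho_{[ab]}(\theta-z)\rangle\;,
\]
where $\rho_{[ab]}$ is the block of $\rho$ from $E_b$ to $E_a$, and $\kappa_{ab}>0$ depends only on $a$ and $b$. Under (A) this contraction is allowed, because $Q_a$ and $Q_b$ are admissible.

Let $\mathcal T\subset\cC$ be the list formed by the $Q_a$, the $Q_{ab}$ and the nonconstant multihomogeneous components of the $P_l$. In the variable $\theta-z$, the group $G$ is exactly the stabilizer of $\mathcal T$ in $\prod_aO(E_a)$. In particular it is compact.

Let $R$ be admissible and invariant. Its multihomogeneous components are admissible and invariant too. By Lemma~\ref{l:inv}(1), each of them is a linear combination of diagrams in $\mathcal T$ of the same weight. It remains to realize a diagram as a contraction. Replace each of its edges of weight $a$, loops included, by a path of three links of strength $2a$, with $Q_a$ at the two inner vertices. Every link now has some $Q_a$ at one end, and the Hessian of $Q_a$ is twice the identity of $E_a$. By (C3), the resulting contraction is a positive multiple of the diagram. Its nominal weight is the weight of the diagram, so it is allowed.
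\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:galois}]
The statements on $G$ follow from Propositions~\ref{p:key} and~\ref{p:inv}.

(1) An invariant $R$ lies in $\cA$. Under (A), it is obtained from $1$ and $P$ by finitely many linear combinations and allowed contractions, and Proposition~\ref{p:var} applies at each step. Under (B), by \eqref{e:span}, it is a linear combination of $1$ and of contractions of the $P_l$ of nominal weight less than $1/2$. Proposition~\ref{p:var} applies to each of them.

(2) Let $Z^R=\Psi(X)$ on $[0,1]$, and let $\gamma\in G$. By Lemma~\ref{l:basic}, the law of $(Z^{P\circ\gamma},Z^{R\circ\gamma})$ on $[0,1]$ is equivalent to that of $(Z^P,Z^R)$. Hence $Z^{R\circ\gamma}=\Psi(Z^{P\circ\gamma})=\Psi(X)=Z^R$. Lemma~\ref{l:basic}(1) gives $R\circ\gamma=R$.

(3) For $g\in G$, the pairs $(X,Z^{R\circ g})$ and $(X,Z^R)$ have the same law. So $\E[Z_t^R\mid X]=\E[Z_t^{\bar R}\mid X]$, and $\bar R$ is observable by (1).
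\end{proof}

\section{Proofs of Theorems~\ref{th:laws} and~\ref{th:rate}}\label{s:proof23}

\begin{proof}[Proof of Theorem~\ref{th:laws}]
The last two assertions follow from Lemma~\ref{l:basic}. Suppose that the laws are not mutually singular. We can then couple the two models so that the event $\Omega_0=\{X=X'\text{ on }[0,1]\}$ has positive probability. Call a pair $(R,R')$ of admissible polynomials \emph{matched} if $Z^R=Z'^{R'}$ on $[0,1]$, almost surely on $\Omega_0$. The pairs $(1,1)$ and $(P_l,P'_l)$ are matched, and two matched constants are equal.

Proposition~\ref{p:var} holds in both models with the same filter. So a contraction of matched pairs is matched if both nominal weights are less than $1/2$. Under (B), this implies $w(P_l)=w(P_l')$. Otherwise, if $w$ is the larger weight, $\Gamma_{2w}$ would match a positive constant with zero.

Give a pair the larger of its two weights. Let $\cC^\times$ be the space of pairs generated from $(1,1)$ and the $(P_l,P_l')$ by linear combinations and allowed connected contractions, applied to both entries. As in the proof of Theorem~\ref{th:galois}(1), every admissible pair in $\cC^\times$ is matched.

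We now use an auxiliary noise on $\R^m\oplus\R^{m'}$, with correlation matrix $\rho\oplus\rho'$. It serves only an algebraic purpose and is unrelated to the coupling. The polynomials $P_l(\theta)+P'_l(\theta')$ satisfy (N), and (A) or (B). No edge joins a variable $\theta_i$ to a variable $\theta'_j$, so a connected contraction satisfies
\[
\Gamma_\mu(R_1+R_1',\dots,R_k+R_k')=\Gamma_\mu(R_1,\dots,R_k)+\Gamma_\mu(R'_1,\dots,R'_k)\;.
\]
Therefore the image of $\cC^\times$ under $(R,R')\mapsto R+R'$ contains the space $\cC$ of the auxiliary model.

Apply Proposition~\ref{p:key} to that model. We obtain a point $(z,z')$, and the list of the proof of Proposition~\ref{p:inv} consists of the sums $T+T'$ of corresponding elements of the lists $\mathcal T$ and $\mathcal T'$ formed with $z$ and $z'$. Zero entries are allowed. Each pair $(T,T')$ belongs to $\cC^\times$ up to additive constants. Applying \eqref{e:euler} for a weight in which its degree is positive removes the constants, so $(T,T')\in\cC^\times$. Subtracting from $(P_l,P'_l)$ its nonconstant components, we get $(P_l(z),P_l'(z'))\in\cC^\times$. Hence $P_l(z)=P_l'(z')$.

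A closed connected diagram is realized, as in the proof of Proposition~\ref{p:inv}, by a connected contraction of nominal weight zero. Its values for $\mathcal T$ and $\mathcal T'$ are thus matched constants, and they are equal. The diagram $Q_a$ with one loop gives $\dim E_a=\dim E_a'$. By Lemma~\ref{l:inv}(2), there is a $g$, mapping each $E_a$ isometrically onto $E'_a$, such that $\gamma(\theta)=z'+g(\theta-z)$ satisfies $T'\circ\gamma=T$ for all $T$. For the $Q_{ab}$ this means that $g\rho g^T=\rho'$. For the other elements it gives $P'\circ\gamma=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
By Proposition~\ref{p:inv} and \eqref{e:span}, $R$ is a linear combination of contractions of the $P_l$ of nominal weight $1-H$. Proposition~\ref{p:var} gives the upper bound.

For the lower bound, by self-similarity, it is enough to prove that
\begin{equation}\label{e:lb}
\E\operatorname{Var}(Z_N^R\mid X_1,\dots,X_N)\geq cN\;.
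\end{equation}
Put $S_0=R$, and let $S_1,\dots,S_p$ be a maximal linearly independent subfamily of the $P_l$. The polynomials $S_0,\dots,S_p$ are linearly independent modulo constants. So we can find indices $i_r$ and points $y_r\in\R^m$, $0\leq r\leq p$, such that $\det(\partial_{i_r}S_l(y_r))_{l,r}\neq0$. Take $\chi_0,\dots,\chi_p\in C_c^\infty(0,1)$ with disjoint supports and integral one, and put
\[
\Delta=\det\Big(\int\chi_r\,\rmd Z^{\partial_{i_r}S_l}\Big)_{l,r}\;.
\]

We claim that $\Delta$ is not almost surely zero. For $\lambda>0$, use Lemma~\ref{l:basic}(3) to shift the noise by a smooth function whose $i$th coordinate equals $\lambda^{a_i}(y_r)_i$ on the support of $\chi_r$. By \eqref{e:shift}, the entry $(l,r)$ becomes $\lambda^{w(S_l)-a_{i_r}}(\partial_{i_r}S_l(y_r)+o(1))$ as $\lambda\to\infty$. So the shifted determinant is nonzero for large $\lambda$, and the claim follows from the Cameron--Martin theorem.

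For $j\in\mathbb Z$, let $f_{j,r}\in\mathfrak H$ be the vector associated with $\chi_r(\cdot-j)e_{i_r}$ by Lemma~\ref{l:basic}(3). These functions have disjoint supports, so $\|\sum x_{j,r}f_{j,r}\|^2\leq C\sum x_{j,r}^2$. Hence $\varepsilon^2\sum_{j,r}\langle f_{j,r},f\rangle^2\leq\|f\|^2$ for some $\varepsilon>0$ and all $f\in\mathfrak H$. We may therefore realize $B$ as
\[
B(f)=\tilde B(f)+\varepsilon\sum_{j,r}\zeta_{j,r}\langle f_{j,r},f\rangle\;,
\]
where the $\zeta_{j,r}$ are independent standard normal variables and $\tilde B$ is an independent Gaussian family. The law of $(\tilde B,\zeta)$ is invariant under integer translations.

Let $Y_j=(Z_{j+1}^{S_l}-Z_j^{S_l})_{0\leq l\leq p}$. Its coordinates lie in a finite sum of chaoses of $(\tilde B,\zeta)$. By \eqref{e:shift}, the derivative of the $l$th one with respect to $\zeta_{j',r}$ is
\[
\varepsilon\,\mathbf 1_{j=j'}\int\chi_r(u-j)\,\rmd Z_u^{\partial_{i_r}S_l}\;.
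\]
Given $\tilde B$, the vector $Y_j$ is thus a polynomial function of $(\zeta_{j,r})_r\in\R^{p+1}$ alone, and the $Y_j$ are independent. For $j=0$ the Jacobian of this function is $\varepsilon^{p+1}\Delta$. With positive probability it is a nonzero polynomial, and then $Y_0$ has a conditional density on $\R^{p+1}$. Consequently
\[
c:=\E\operatorname{Var}\big(Z_1^{S_0}\mid Z_1^{S_1},\dots,Z_1^{S_p},\tilde B\big)>0\;.
\]
Conditioning also on $\tilde B$ can only decrease the left-hand side of \eqref{e:lb}. After this conditioning it equals $cN$, by independence and stationarity.
\end{proof}

\section{Technical lemmas}\label{s:lemmas}

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item If $Z^R=0$ on $[0,1]$ almost surely, then $R=0$.
\item If $g$ is a linear isometry onto a second noise, then $(Z^{R'\circ g})_{R'}$ and $(Z'^{R'})_{R'}$ have the same law.
\item Let $\rho$ be invertible. There is a linear map $\psi\mapsto f_\psi$ from $C_c^\infty(\R;\R^m)$ to $\mathfrak H$, commuting with translations, such that $\|f_\psi\|\leq C(\|\psi\|_2+\|\psi'\|_2)$ and
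\begin{equation}\label{e:shift}
Z_t^R(B+f_\psi)=\sum_{\alpha\in\mathbb N^m}\frac1{\alpha!}\int_0^t\psi(u)^\alpha\,\rmd Z_u^{\partial^\alpha R}\;.
\end{equation}
In particular, for $v\in\R^m$, the laws of $(Z^{R(\cdot+v)})_R$ and $(Z^R)_R$ on $[0,1]$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each symmetric kernel of $Z^R_t$ vanishes for all $t\leq1$. Differentiating in $t$, we find a $u$ for which each part of fixed degree of $R$, evaluated at $k_1^u,\dots,k_m^u$ with the symmetric tensor product, vanishes almost everywhere. The functions $k_i^u$ are linearly independent: different weights give different powers, and equal weights give orthogonal $\sigma_i$. So their symmetric products are linearly independent, and $R=0$.

(2) The process $Z^{R'\circ g}$ is obtained from $R'$ by using the vectors $\sum_jg_{ij}\sigma_j$ in place of the $\sigma'_i$. The two families have the same Gram matrix.

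(3) Let $(\sigma_i^*)$ be the basis dual to $(\sigma_i)$. Put $f_\psi=\sum_i\varphi_i\sigma_i^*$, where $\varphi_i$ is the left-sided fractional derivative of $\psi_i$ of order $1/2-a_i$, divided by $\kappa_i\,\Gamma(1/2-a_i)$. Then $\varphi_i$ is bounded and vanishes to the left of the support of $\psi$, and $\int\langle k_i^u,f_\psi\rangle\,\rmd y=\psi_i(u)$ for all $u$. The norm bound follows from Plancherel's formula, and \eqref{e:shift} from \eqref{e:app}. For the last assertion, take $\psi=v$ on $[0,1]$ and apply the Cameron--Martin theorem.
\end{proof}

\begin{lemma}\label{l:indep}
The functions $A_\nu$ of \eqref{e:Anu}, for distinct arrays $\nu$ with entries in $[0,1)$, are linearly independent.
\end{lemma}

\begin{proof}
Put $\phi_\nu(x)=\prod_{r<s}(x_s-x_r)^{-\nu_{rs}}$. If $x_1<\dots<x_k$ are nonnegative integers, then $A_\nu(\lambda x)\sim\lambda^{-|\nu|}\phi_\nu(x)$ as the integer $\lambda$ tends to infinity. In a nontrivial relation among the $A_\nu$, keep the terms with the smallest $|\nu|$. We get a nontrivial relation among the $\phi_\nu$ at integer points. By homogeneity and continuity it holds for all $0<x_1<\dots<x_k$.

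Continue this relation analytically in the complement of the hyperplanes $\{x_r=x_s\}$ of $\mathbb C^k$. A loop that winds once around one of these hyperplanes, and not around the others, multiplies $\phi_\nu$ by $e^{-2\pi\mathrm i\nu_{rs}}$. As the entries lie in $[0,1)$, the $\phi_\nu$ are joint eigenfunctions of these operations with distinct families of eigenvalues. They are therefore linearly independent, a contradiction.
\end{proof}

For the last lemma, let $\mathcal T$ be a finite list of multihomogeneous polynomials that includes the $|\theta_{[a]}|^2$. A \emph{diagram} in $\mathcal T$ is obtained from a product $T_1(\theta^{(1)})\cdots T_k(\theta^{(k)})$ of elements of $\mathcal T$ by applying finitely many operators $\sum_{i:a_i=a}\partial_i^{(r)}\partial_i^{(s)}$, and then setting all the $\theta^{(r)}$ equal to $\theta$. Each operator is an edge of weight $a$, and $r=s$ is allowed. The diagram is \emph{closed} if the edges use up all the degrees. The result is essentially known, see \cite{Schrijver}. We include the short proof for a product of orthogonal groups.

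\begin{lemma}\label{l:inv}
Let $O=\prod_aO(E_a)$.
\begin{enumerate}
\item A multihomogeneous polynomial $R$ that is invariant under the stabilizer of $\mathcal T$ in $O$ is a linear combination of diagrams in $\mathcal T$ with the same degrees as $R$.
\item Let $\mathcal T'$ be a second list with the same degrees. If every closed connected diagram takes the same value for $\mathcal T$ and $\mathcal T'$, then the two lists are in the same orbit of $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first fundamental theorem for the orthogonal group \cite[Chapter 5]{GW} states that the invariant tensors are spanned by the complete pairings of indices. Apply it to each factor of $O$. It shows that the invariant polynomial functions of $(\mathcal T,\theta)$ are spanned by the diagrams, a pairing of $\theta$ with itself giving a factor $|\theta_{[a]}|^2$.

(1) The map $\mathcal T\circ g\mapsto R\circ g$ is well defined, continuous and equivariant on the compact orbit of $\mathcal T$. It takes its values in the space of polynomials with the degrees of $R$. Approximate it uniformly by polynomial maps, and average these over $O$. Evaluating at $\mathcal T$, we see that $R$ is a limit of linear combinations of diagrams with its degrees. These combinations form a finite-dimensional space, which thus contains $R$.

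(2) Every closed diagram is a product of connected ones. So all the invariant polynomials agree at $\mathcal T$ and $\mathcal T'$. They separate the orbits of the compact group $O$, by the same approximation and averaging.
\end{proof}

\appendix
\section{Multiple Wiener--It\^o integrals}

We use the following standard facts, see \cite{Janson,Nualart}. One has $I_n(F)=I_n(\tilde F)$, where $\tilde F$ is the symmetrization of $F\in\mathfrak H^{\otimes n}$. Integrals of different orders are orthogonal, and $\E[I_n(F)I_n(F')]=n!\langle\tilde F,\tilde F'\rangle$. The product formula reads
\[
\prod_{r=1}^kI_{n_r}(F_r)=\sum_\pi I_{p(\pi)}(F_\pi)\;.
\]
The sum is over the sets $\pi$ of disjoint pairs of arguments taken from different kernels. The kernel $F_\pi$ is obtained from $F_1\otimes\dots\otimes F_k$ by contracting these pairs. It has $p(\pi)$ remaining arguments, and $\|F_\pi\|\leq\prod_r\|F_r\|$.

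For $f\in\mathfrak H$, the Cameron--Martin theorem states that the shifted process $B+f$, given by $f'\mapsto B(f')+\langle f,f'\rangle$, has a law equivalent to that of $B$. Moreover
\begin{equation}\label{e:app}
I_n(F)(B+f)=\sum_{j=0}^n\binom nj\,I_{n-j}\big(\langle\tilde F,f^{\otimes j}\rangle\big)\;,
\end{equation}
where the scalar product is taken in $j$ of the arguments.

\end{document}
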